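\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Rigidity theorems for semiconvex entire solutions]
{Rigidity theorems for semiconvex entire solutions of the $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Yuan conjectured that semiconvex entire $k$-convex solutions of $\sigma_k(D^2u)=1$ are quadratic polynomials. This is known for $k=2$ and open for $3\le k\le n-1$. We prove it, in every dimension and with no growth condition, for solutions that are rotationally symmetric in $k$ of the variables and depend on them. We also prove that a semiconvex solution with one hyperplane of symmetry is either quadratic or monotone on each side of it. As applications, the conjecture holds for axially symmetric solutions and for solutions invariant under an irreducible finite reflection group.
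\end{abstract}

\maketitle

{\small {\bf Keywords}: Rigidity theorem, $k$-Hessian equation, semiconvex solution.

{\bf MSC}: Primary 35J60, Secondary 35B53.}

\section{Introduction}

This paper concerns the Liouville property of the equation
\begin{equation}\label{eq}
\sigma_k(D^2u)=1\quad\text{in }\R^n,
\end{equation}
where $\sigma_k(D^2u)$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. We work on the usual elliptic branch.

\begin{definition}
A function $u\in C^2(\R^n)$ is $k$-convex if the eigenvalues of $D^2u$ lie everywhere in
\[
\Gamma_k=\{\lambda:\ \sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
It is semiconvex if $D^2u\ge-KI$ on $\R^n$ for some constant $K\ge0$.
\end{definition}

For $k=1$, semiconvex solutions are quadratic by the classical Liouville theorem. For $k=n$, all $k$-convex solutions are quadratic by the theorem of J\"orgens, Calabi and Pogorelov. For $k=2$, Chang and Yuan \cite{CY} proved rigidity when $K<\sqrt{2/(n(n-1))}$, and Shankar and Yuan \cite{SY} proved it for every $K$. The recent interior estimate of Li and Wu \cite{LW} gives rigidity for $k=2$ under a quadratic bound on $|u|$.

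For general $k$, most results assume the lower bound
\begin{equation}\label{growth}
u(x)\ge c|x|^2-C,\qquad c>0.
\end{equation}
Under \eqref{growth}, rigidity was proved by Bao, Chen, Guan and Ji \cite{BCGJ} for strictly convex solutions, and by Li, Ren and Wang \cite{LRW} for $(k+1)$-convex solutions. Chen and Xiang \cite{CX} treated $k=2$ when $\sigma_3(D^2u)$ is bounded below or $n=3$, and Zhang treated semiconvex solutions (see the account in \cite{ZZ}). Finally, Hu and Jiao \cite{HJ} showed that every smooth solution satisfying \eqref{growth} is quadratic.

Less is known without a growth condition. Zhou and Zhu \cite{ZZ} proved that convex solutions of \eqref{eq} are quadratic for all $k$. Semiconvex solutions are treated in \cite{QYZZ} for the quotients $\sigma_k/\sigma_l$ with $k-l\le2$, and in \cite{Half} for the $k$-Hessian equation in a half-space. The following conjecture from \cite{CY}, stated here on the $k$-convex branch, is open for every $3\le k\le n-1$.

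\begin{conjecture}\label{conj}
Every semiconvex $k$-convex solution of \eqref{eq} is a quadratic polynomial.
\end{conjecture}

We do not settle this conjecture in general. We prove it under partial symmetry, for arbitrary $K$ and with no growth condition. Throughout, $2\le k\le n-1$, and the new cases are $k\ge3$. The first theorem uses a single reflection.

\begin{theorem}\label{main}
Let $u\in C^4(\R^n)$ be a semiconvex $k$-convex solution of \eqref{eq} that is even in $x_n$. Then either $u$ is a quadratic polynomial, or $x_nu_n\ge0$ on $\R^n$.
\end{theorem}

With rotational symmetry in $k$ variables, only the trivial alternative survives. No symmetry is required in the other $n-k$ variables.

\begin{theorem}\label{main1}
Let $u\in C^4(\R^n)$ be a semiconvex $k$-convex solution of \eqref{eq} of the form $u=u(x',|y|)$, where $(x',y)\in\R^{n-k}\times\R^k$. Then either $u$ is a quadratic polynomial, or $u$ is independent of $y$.
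\end{theorem}

Any solution in $\R^{n-k}$ extends to a solution in $\R^n$ that is independent of $y$. So the second alternative is exactly Conjecture \ref{conj} in dimension $n-k$. An example of Warren \cite{Wa} shows that semiconvexity cannot be dropped from Theorem \ref{main1}.

\begin{example}
Let $n=2k-1$. For a suitable function $h$,
\[
u(s,z)=|z|^2e^s+h(s),\qquad (s,z)\in\R\times\R^{2k-2},
\]
is a $k$-convex solution of \eqref{eq}. It is rotationally symmetric in $2k-2\ge k$ variables and is not a polynomial.
\end{example}

The two theorems give the full conclusion of Conjecture \ref{conj} in the following cases.

\begin{corollary}\label{cor}
A semiconvex $k$-convex solution $u\in C^4(\R^n)$ of \eqref{eq} is a quadratic polynomial if one of the following holds.
\begin{enumerate}
\item[(i)] $u$ is rotationally symmetric in $q\ge\max\{k,n-k\}$ of the variables. This includes all axially symmetric solutions.
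\item[(ii)] $u$ is invariant under $O(n-q)\times O(q)$ with $\max\{q,n-q\}\ge k$. This includes all doubly radial solutions when $n\ge2k-1$.
\item[(iii)] $u$ is invariant under a finite reflection group acting irreducibly on $\R^n$, for instance the group of permutations and sign changes of the coordinates.
\end{enumerate}
\end{corollary}

As in \cite{CY,SY}, we use the Legendre--Lewy transform, and as in \cite{SY} we finish by applying Savin's small perturbation theorem \cite{Sa} to a blow-down. For $k=2$ the transformed equation is uniformly elliptic. For $k\ge3$ it is not: it degenerates when the $k$-th largest eigenvalue of $D^2u$ tends to zero.

To get around this we use the quotient $u_n/x_n$, which is familiar from Krylov's boundary estimate \cite{Kr}. Suppose it has a finite nonzero extremal value. A small Hopf barrier can then touch only at points where the transformed equation is uniformly elliptic. This forces a blow-down to split off a nonzero quadratic factor (Lemma \ref{key}). We classify such blow-downs by induction on the number of directions in which they are affine (Lemma \ref{liou}). That induction combines Savin's theorem with a constant rank argument in the spirit of \cite{BG}. These two tools are also combined, for convex solutions, in \cite{ZZ}.

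\section{The proof of Theorem \ref{main}}

We write $A:B=\tr(AB)$, $\sigma_0=1$ and $\sigma_i=0$ for $i<0$. The vector $(\lambda|a)$ is $\lambda$ with its $a$-th entry deleted. We first recall some standard facts; see \cite{CNS}. The cone $\Gamma_j$ is convex, and $\sigma_j^{1/j}$ is concave and increasing on it. The same holds for the corresponding cone of symmetric matrices. Moreover
\[
\overline\Gamma_j=\{\sigma_1\ge0,\dots,\sigma_j\ge0\},\qquad
\Gamma_j=\overline\Gamma_j\cap\{\sigma_j>0\}.
\]
Deleting an entry maps $\Gamma_j$ into $\Gamma_{j-1}$, and $\overline\Gamma_j$ into $\overline\Gamma_{j-1}$. Finally, Rolle's theorem applied to $\prod(t+\lambda_a)$ gives, for every real vector $\lambda$ and $i\ge1$,
\begin{equation}\label{rolle}
\sigma_i(\lambda)=\sigma_{i+1}(\lambda)=0\quad\Longrightarrow\quad
\lambda\text{ has at most $i-1$ nonzero entries.}
\end{equation}

Let $u$ be a $k$-convex solution of \eqref{eq} with $D^2u\ge-KI$. It is smooth by elliptic regularity. We order the eigenvalues of $D^2u$ as $\lambda_1\ge\dots\ge\lambda_n$.

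\begin{lemma}\label{bound}
We have $\lambda_k\le C_0:=1+\binom nkK$.
\end{lemma}

\begin{proof}
We may assume $\lambda_k\ge\max\{1,K\}$. Each negative term of $\sigma_k(\lambda)$ then has absolute value at most $K\lambda_1\cdots\lambda_{k-1}$. Hence
$1\ge\lambda_1\cdots\lambda_{k-1}\big(\lambda_k-\binom nkK\big)$, which gives the bound.
\end{proof}

Put $\kappa=K+1$. The Legendre--Lewy transform of $u$ is the Legendre transform $w$ of $u+\frac\kappa2|x|^2$. It is smooth on $\R^n$, has the same orthogonal symmetries as $u$, and satisfies
\begin{equation}\label{LL}
\xi=Du(x)+\kappa x,\qquad x=Dw(\xi),\qquad
0<D^2w(\xi)=(D^2u(x)+\kappa I)^{-1}\le I .
\end{equation}
For a symmetric matrix $W$ define
\[
p_j(W)=\det W\cdot\sigma_j(W^{-1}-\kappa I),\qquad p(W)=p_k(W)-\det W .
\]
These are linear combinations of the $\sigma_i(W)$, so they are polynomials in $W$.

If $W\ge0$ has eigenvalues $\mu_1\le\dots\le\mu_n$, we put $\lambda_i=\mu_i^{-1}-\kappa$, allowing the value $+\infty$. Suppose exactly $r$ of the $\mu_i$ vanish. Let $\lambda'=(\lambda_{r+1},\dots,\lambda_n)$ and $\Delta=\mu_{r+1}\cdots\mu_n$. Then
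\begin{equation}\label{face}
p_j(W)=\Delta\,\sigma_{j-r}(\lambda'),\qquad
p(W)=\Delta\,\big(\sigma_{k-r}(\lambda')-\delta_{r0}\big),
\end{equation}
where $\delta_{r0}$ is the Kronecker symbol.

Let $\cS$ be the compact set of symmetric matrices $W$ such that
\[
0\le W\le I,\qquad p(W)=0,\qquad p_1(W),\dots,p_{k-1}(W)\ge0,\qquad
\mu_1+\dots+\mu_k\ge\frac1{C_0+\kappa}.
\]
By \eqref{LL} and Lemma \ref{bound}, $D^2w\in\cS$ everywhere. For $W\in\cS$ we have $r\le k-1$, and by \eqref{face}
\[
\lambda\in\Gamma_k,\ \sigma_k(\lambda)=1\quad\text{if }r=0,\qquad\quad
\lambda'\in\partial\Gamma_{k-r}\quad\text{if }r\ge1 .
\]
Deleting the $k-r-1$ largest entries of $\lambda'$ gives $\lambda_k+\dots+\lambda_n\ge0$. Hence
\begin{equation}\label{soft}
|\lambda_i|\le(n-k)\lambda_k\qquad(k\le i\le n).
\end{equation}
We call $W\in\cS$ \emph{nondegenerate} if $\lambda_k>0$. This always holds when $r=0$. For $\delta>0$, let $\cS_\delta$ be the compact set of $W\in\cS$ with $\lambda_k\ge\delta$.

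\begin{lemma}\label{ell}
Let $W\in\cS$ be nondegenerate.
\begin{enumerate}
\item[(a)] All first partial derivatives of $\sigma_{k-r}$ at $\lambda'$ are positive, and $Dp(W)$ is negative definite.
\item[(b)] If $W'\in\cS$ and $W'\ne W$, then $W-W'$ has eigenvalues of both signs.
\item[(c)] For each $\delta>0$ there is $\Lambda$ such that
$\lambda_{\max}(W_1-W_2)\le-\Lambda\,\lambda_{\min}(W_1-W_2)$ for all $W_1,W_2\in\cS_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $j=k-r$. The vector $\lambda'$ has at least $j$ positive entries, and $\sigma_{j-1}(\lambda'|a)\ge0$ for each $a$. The inequality is strict if $r=0$ or $j=1$. In the remaining cases $\sigma_j(\lambda')=0$, so equality would give $\sigma_j(\lambda'|a)=0$. By \eqref{rolle}, $\lambda'$ would then have at most $j-1$ nonzero entries, which is false. Thus all these derivatives are positive. In particular $\sigma_{j-1}(\lambda')>0$.

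If $r\ge1$, Newton's inequality gives $\sigma_{j-1}(\lambda')\sigma_{j+1}(\lambda')\le0$. With \eqref{rolle} we obtain $\sigma_{j+1}(\lambda')<0$. Now \eqref{face} and $p(W)=0$ give
\begin{align*}
\frac{\partial p}{\partial\mu_a}&=-\Delta\,\mu_a^{-2}\,\sigma_{j-1}(\lambda'|a)<0&&(a>r),\\
\frac{\partial p}{\partial\mu_i}&=\Delta\,\big(\sigma_{j+1}(\lambda')-\delta_{r1}\big)<0&&(i\le r).
\end{align*}
These numbers are the eigenvalues of $Dp(W)$.

(b) Suppose $W-W'$ is semidefinite. Then the two ordered vectors of eigenvalues are distinct and comparable; call them $\mu^-\le\mu^+$. The vector $\mu^-$ is nondegenerate, because $\mu_k^-\le\mu_k(W)$. By (a), $p<0$ at the points of the segment $(\mu^-,\mu^+)$ close to $\mu^-$.

On the other hand, $p(\mu)\ge0$ whenever $0\le\mu\le\mu^+$. If $\mu$ has the same zero entries as $\mu^+$, this follows from \eqref{face} and the monotonicity of $\sigma_j$ on $\overline\Gamma_j$. The general case follows by continuity. This is a contradiction.

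(c) Otherwise there are pairs in $\cS_\delta$ whose normalized differences converge to a matrix $N\ge0$, $N\ne0$. We may assume that the pairs converge. If the two limits differ, this contradicts (b). If both equal $W_0$, then $Dp(W_0):N=0$, which contradicts (a).
\end{proof}

Let $\cC$ be the set of $w\in C^{1,1}(\R^n)$ with $D^2w\in\cS$ almost everywhere. Until the end of Lemma \ref{liou}, $w$ need not be the transform of $u$. The class $\cC$ is preserved by the rescalings
\[
w_{\zeta,\rho}(\xi)=\rho^{-2}\big(w(\zeta+\rho\xi)-w(\zeta)-\rho Dw(\zeta)\cdot\xi\big).
\]

\begin{lemma}\label{cpt}
Every sequence $w_j\in\cC$ with $w_j(0)=0$ and $Dw_j(0)=0$ has a subsequence converging in $C^1_{\rm loc}$ to an element of $\cC$.
\end{lemma}

\begin{proof}
Since $0\le D^2w_j\le I$, a subsequence converges in $C^1_{\rm loc}$, and its Hessians converge weakly-$*$ in $L^\infty$. The minors of the Hessian are continuous under this convergence. So the conditions on $p$ and $p_1,\dots,p_{k-1}$ pass to the limit. The other conditions define a closed convex set of matrices, because $\mu_1+\dots+\mu_k$ is concave. They pass to the limit as well.
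\end{proof}

We use Savin's theorem \cite{Sa} in the following form. Let $G$ be a continuous nondecreasing function on symmetric matrices with $G(W_0)=0$. Assume that $G$ is $C^2$ and uniformly elliptic near $W_0$, and let $Q$ be a quadratic polynomial with $D^2Q=W_0$. Then the viscosity solutions of $G(D^2w)=0$ in $B_4$ that are uniformly close enough to $Q$ are bounded in $C^{2,\alpha}(B_2)$.

\begin{lemma}\label{savin}
Suppose that $w_j\in\cC$ converges locally uniformly to a quadratic polynomial $Q$, and that $D^2Q\in\cS$ is nondegenerate. Then $w_j$ is real analytic in $B_1$ for large $j$, and $w_j\to Q$ in $C^3(\overline B_1)$.
\end{lemma}

\begin{proof}
Let $W_0=D^2Q$. Choose $\rho_1>0$ such that $Dp<0$ on $\{|W-W_0|\le\rho_1\}$. For $0<\rho<\rho_1$ put
\[
\widetilde\cS=\cS\cup\{W:\ p(W)=0,\ |W-W_0|\le\rho\}.
\]
We claim that, for small $\rho$, no two elements of $\widetilde\cS$ have a positive definite difference.

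If both lie in $\cS$, the larger one would be invertible and hence nondegenerate, so Lemma \ref{ell}(b) applies. If both are within distance $\rho_1$ of $W_0$, we use $Dp<0$. In the remaining case, one is within distance $\rho$ of $W_0$, and the other lies in the compact set $\cS\cap\{|W-W_0|\ge\rho_1\}$. Here the claim follows for small $\rho$ from Lemma \ref{ell}(b) at $W_0$.

Define
\[
G(W)=\max_{W'\in\widetilde\cS}\lambda_{\min}(W-W').
\]
This function is Lipschitz and nondecreasing, and $G(W+tI)=G(W)+t$. By the claim it vanishes on $\widetilde\cS$. So, near $W_0$, the value $G(W)$ is the small root $t$ of $p(W-tI)=0$. Hence $G$ is analytic and uniformly elliptic near $W_0$.

Each $w_j$ is $C^{1,1}$ and satisfies $G(D^2w_j)=0$ almost everywhere, so it is a viscosity solution. Savin's theorem and compactness give $w_j\to Q$ in $C^2(\overline B_{3/2})$. The lemma now follows from the Schauder estimates and from the analyticity of classical solutions of analytic elliptic equations \cite{Mo}.
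\end{proof}

Next we need a constant rank property. For analytic solutions it has a short direct proof.

\begin{lemma}\label{rank}
Let $w$ be analytic near $0$, with $D^2w\in\cS$. Suppose that $D^2w(0)$ is nondegenerate and has a kernel $N$ of dimension $r\ge1$. Then $D^2w$ has rank $n-r$ near $0$.
\end{lemma}

\begin{proof}
Write $W=D^2w$ in blocks with respect to $N\oplus N^\perp$. Near $0$ the block $W_{22}$ is positive definite. Put
\[
S=W_{11}-W_{12}W_{22}^{-1}W_{21},\qquad J=0\oplus W_{22}^{-1},\qquad\omega=|S|+|DS|.
\]
The matrix $S$ is analytic, $S\ge0$ and $S(0)=0$. We must show that $S\equiv0$.

For $e\in N$ let $z_e=e-JWe$. Then $Wz_e=Se\in N$ and $\partial_iz_e=-J(\partial_iW)z_e\in N^\perp$. Consequently
\begin{align*}
\partial_iS(e,e')&=\partial_iW(z_e,z_{e'}),\\
\partial_{il}S(e,e)&=\partial_{il}W(z_e,z_e)-2\big((\partial_iW)z_e\big)\cdot J(\partial_lW)z_e .
\end{align*}
Fix a point near $0$ and a unit vector $e\in N$. Let $M$ be the derivative of $W$ at this point in the direction $z_e$. By the symmetry of third derivatives, $(\partial_iW)z_e$ is the $i$-th column of $M$. Put $a=-Dp(W)>0$. Differentiating $p(W)=0$ once and twice in the fixed direction $z_e$, we get $Dp(W):M=0$ and
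\begin{equation}\label{aS}
a:D^2\big(S(e,e)\big)=D^2p(W)(M,M)+2Dp(W):(MJM).
\end{equation}

The matrix $\overline W=W-S\oplus0$ is nonnegative, and its kernel is $Z=\{z_{e'}:e'\in N\}$. Let $\Pi$ be the orthogonal projection onto $Z^\perp$. Since $\overline WJ\overline W=\overline W$, the matrix $\Pi J\Pi$ is the inverse $\overline W^{-1}$ of $\overline W$ on $Z^\perp$. The formula for $\partial_iS$ gives $Mz_{e'}=O(\omega)$. Hence $\overline M:=\Pi M\Pi=M+O(\omega)$.

On $Z^\perp$ put $X=-\overline W^{-1}\overline M\,\overline W^{-1}$ and $A=\overline W^{-1}-\kappa I$. Consider the curve
\[
W(t)=(\overline W^{-1}+tX)^{-1}=\overline W+t\overline M+t^2\,\overline MJ\overline M+O(t^3),
\]
extended by zero on $Z$. With $j=k-r$, formula \eqref{face} reads
\[
g(t):=p(W(t))=\Delta(t)\,\sigma_j(A+tX),
\]
where $\Delta(0)$ is bounded below by a positive constant. We have $g(0)=O(\omega)$ and $g'(0)=O(\omega)$. Also $g''(0)$ differs from the right side of \eqref{aS} by $O(\omega)$. It follows that
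\[
\sigma_j(A)=O(\omega),\qquad D\sigma_j(A):X=O(\omega),\qquad
g''(0)=\Delta(0)\,D^2\sigma_j(A)(X,X)+O(\omega).
\]

The eigenvalues of $A$ are close to the point $\lambda'\in\partial\Gamma_j$ associated with $D^2w(0)$. At that point $D\sigma_j>0$ and $\sigma_1,\dots,\sigma_{j-1}>0$, by Lemma \ref{ell}(a). So, by adding $O(\omega)$ multiples of $I$, we can move $A$ onto $\partial\Gamma_j$ and make $X$ tangent to $\partial\Gamma_j$ there. The convexity of $\Gamma_j$ then gives $D^2\sigma_j(A)(X,X)\le C\omega$. Summing over an orthonormal basis of $N$, we obtain
\begin{equation}\label{trS}
a:D^2(\tr S)\le C(|S|+|DS|).
\end{equation}

Suppose $S\not\equiv0$. Let $\varphi$ be the lowest order nonzero homogeneous term of the Taylor series of $\tr S$, and let $m$ be its degree. Then $\varphi\ge0$ and $m\ge2$. Since $S\ge0$ is analytic, $S=O(|\xi|^m)$ and $DS=O(|\xi|^{m-1})$. The terms of order $m-2$ in \eqref{trS} give $a(0):D^2\varphi\le0$. As $\varphi(0)=0$, the strong minimum principle yields $\varphi\equiv0$, a contradiction.
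\end{proof}

We can now classify the elements of $\cC$ that split off a suitable quadratic factor.

\begin{lemma}\label{liou}
Let $Y\subset\R^n$ be a subspace and let $b\ge-K$. Assume that
\[
\dim Y=1,\ b<0\qquad\text{or}\qquad\dim Y=k,\ b>0 .
\]
Put $\beta=(b+\kappa)^{-1}$. If $w\in\cC$ and $(D^2w)\eta=\beta\eta$ almost everywhere for all $\eta\in Y$, then $w$ is a quadratic polynomial.
\end{lemma}

\begin{proof}
Let $\cC_*$ be the class of all such $w$. It is preserved by rescalings and by the limits in Lemma \ref{cpt}. Its Hessians lie in $\cS_\delta$ with $\delta=|b|/(n-k)$. For $b<0$ this follows from \eqref{soft}. For $b>0$, at least $k$ of the $\lambda_i$ equal $b$.

For a subspace $V$, let $\cC_V$ consist of the $w\in\cC_*$ whose Hessian annihilates $V$ almost everywhere. We show by downward induction on $r=\dim V$ that all elements of $\cC_V$ are quadratic. The case $r=0$ is the lemma. For $r=k$ the class is empty. So fix $V$ with $r<k$, assume the statement in dimension $r+1$, and put $E=V^\perp$.

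\medskip
\emph{Step 1. If $w\in\cC_V$ and $Dw$ is constant on a segment with direction $e\notin V$, then $w$ is quadratic and $(D^2w)e=0$.}

After subtracting an affine function, $w\ge0$ and $w=0$ on the segment. If $w$ vanishes on the whole line containing the segment, then $w$ is constant in the direction $e$, by convexity. The induction hypothesis then applies.

Otherwise, after a translation and a change of sign of $e$, we have $w(se)=0$ for small $s\le0$ and $w(se)>0$ for $s>0$. Let $w_0\in\cC_V$ be a limit of $w_{0,\rho}$ along a sequence $\rho\to0$. It is convex and vanishes on the ray $\{se:s\le0\}$. Hence
\[
f=w_0(\cdot+e)-w_0\ge0\quad\text{on }\R^n,\qquad f(-e)=0 .
\]
By Lemma \ref{ell}(c), $f$ is a supersolution of Pucci's minimal equation with fixed ellipticity constants. The strong minimum principle \cite{CC} gives $f\equiv0$. Thus the convex function $w_0$ is constant in the direction $e$, and it is quadratic by induction. Lemma \ref{savin} now shows that $w$ is analytic near $0$. This is impossible, since $w(se)$ vanishes on one side of $s=0$ only.

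\medskip
\emph{Step 2. For $w\in\cC_V$ put
\[
\theta(w)=\min_{e\in E,\ |e|=1}\ \osc_{B_1}\,\partial_ew .
\]
There is $\theta_0>0$ such that, if $\theta(w)\le\theta_0$, then $w$ is analytic in $B_1$ and $|D^3w|\le1$ there.}

Otherwise take counterexamples $w_j$ with $\theta(w_j)\to0$, $w_j(0)=0$ and $Dw_j(0)=0$. A subsequence converges to some $w_\infty\in\cC_V$ with $\theta(w_\infty)=0$. Then $Dw_\infty$ is constant on a segment with direction in $E$, so $w_\infty$ is quadratic by Step 1. This contradicts Lemma \ref{savin}.

\medskip
\emph{Step 3. If $w\in\cC_V$ and $D^2w|_E\ge cI$ almost everywhere for some $c>0$, then $w$ is quadratic.}

Let $v\in C^{1,1}(E)$ be the Legendre transform of $w|_E$. The gradient of $w|_E$ is bi-Lipschitz. So $D^2v-\kappa I$ lies almost everywhere in the compact set
\[
\mathcal K=\{(W|_E)^{-1}-\kappa I:\ W\in\cS_\delta,\ W|_V=0,\ W|_E\ge cI\}.
\]
This set is contained in the convex set $\{A\in\overline\Gamma_{k-r}:\sigma_{k-r}(A)\ge\delta_{r0}\}$, and $\sigma_{k-r}=\delta_{r0}$ on $\mathcal K$. Therefore
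\[
F(A)=\min_{A_0\in\mathcal K}D\sigma_{k-r}(A_0):(A-A_0)
\]
vanishes on $\mathcal K$. The operator $F$ is concave, and it is uniformly elliptic by Lemma \ref{ell}(a). Thus $v$ is a viscosity solution of $F(D^2v-\kappa I)=0$ with bounded Hessian. The Evans--Krylov estimate \cite{CC} gives $[D^2v]_{C^\alpha(B_R)}\le CR^{-\alpha}$ for all $R$. Hence $v$ and $w$ are quadratic.

\medskip
\emph{Step 4.} Let $w\in\cC_V$ be a function not covered by Step 3. There are points $\zeta_j$ at which $Dw$ is differentiable and
\[
m_j:=\min_{e\in E,\ |e|=1}|D^2w(\zeta_j)e|\longrightarrow0 .
\]
We may assume $2m_j<\theta_0$. The function $\rho\mapsto\theta(w_{\zeta_j,\rho})$ is continuous and tends to $2m_j$ as $\rho\to0$. If it stays below $\theta_0$ for some $j$, then Step 2 gives $|D^3w|\le1/\rho$ in $B_\rho(\zeta_j)$ for all $\rho$. In that case $w$ is quadratic.

Otherwise choose $\rho_j$ with $\theta(w_{\zeta_j,\rho_j})=\theta_0$. A subsequence of these rescalings converges to some $w_\infty\in\cC_V$ with $\theta(w_\infty)=\theta_0$. By Step 2, $w_\infty$ is analytic in $B_1$, and the convergence holds in $C^2(B_1)$. So the kernel of $D^2w_\infty(0)$ has dimension at least $r+1$.

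By Lemma \ref{rank}, the level set of $Dw_\infty$ through $0$ is, near $0$, a submanifold of dimension at least $r+1$. This level set is convex, since $w_\infty$ is convex. So it contains a segment with direction $e\notin V$. Step 1 gives $D^2w_\infty\,e\equiv0$, and the same holds for the component of $e$ in $E$. Hence $\theta(w_\infty)=0$, a contradiction.
\end{proof}

From now on $w$ is again the Legendre--Lewy transform of $u$, and $\R^n_+=\{\xi_n>0\}$. The following key lemma produces a blow-down that splits. It requires ellipticity only where a small barrier can touch.

\begin{lemma}\label{key}
Suppose $w$ is even in $\xi_n$. Let $\beta>0$, and suppose that one of the two functions $h=\pm(w_n-\beta\xi_n)$ satisfies
\[
h\ge0\ \text{ in }\R^n_+,\qquad \inf_{\R^n_+}\frac h{\xi_n}=0 .
\]
Assume that there are $\varepsilon_0,\delta>0$ such that, at every point of $\R^n_+$,
\begin{equation}\label{touch}
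h\le\varepsilon_0\xi_n\ \text{ and }\ |Dh|\le\varepsilon_0
\quad\Longrightarrow\quad D^2w\in\cS_\delta .
\end{equation}
Then there are $R_j\to\infty$ such that $w_{0,R_j}$ converges to a function $w_\infty\in\cC$ with $\partial_nw_\infty=\beta\xi_n$.
\end{lemma}

\begin{proof}
Choose $\xi^j\in\R^n_+$ with $h(\xi^j)/\xi^j_n\to0$. Put
\[
R_j=j+|\xi^j|,\qquad z^j=\xi^j/R_j,\qquad w^j=w_{0,R_j},\qquad h_j(\xi)=h(R_j\xi)/R_j .
\]
Since $w_n(0)=0$, we have $h_j=\pm(\partial_nw^j-\beta\xi_n)$. Along a subsequence, $w^j\to w_\infty\in\cC$ and $h_j\to h_\infty$ locally uniformly. Condition \eqref{touch} is scale invariant, so it holds for $w^j$ and $h_j$. Differentiating $p(D^2w^j)=0$ gives
\begin{equation}\label{lin}
Dp(D^2w^j):D^2h_j=0 .
\end{equation}

Let $B_\rho(\zeta)\subset\R^n_+$ and $0<s<\rho$. We claim that, if $h_j\ge\gamma>0$ on $\overline B_s(\zeta)$, then
\begin{equation}\label{hopf}
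h_j(\xi)\ge c\,(\rho-|\xi-\zeta|)\quad\text{in }B_\rho(\zeta),
\end{equation}
with $c>0$ independent of $j$ and $\zeta$.

To see this, let $\psi=e^{-L|\xi-\zeta|^2}-e^{-L\rho^2}$. By Lemma \ref{ell}(a) and the compactness of $\cS_\delta$, we can fix $L$ so large that
\[
-Dp(W):D^2\psi>0\qquad\text{for all }W\in\cS_\delta\text{ and }s\le|\xi-\zeta|\le\rho .
\]
In $B_\rho(\zeta)$ the function $\psi$ is comparable to $\rho-|\xi-\zeta|$, and $\rho-|\xi-\zeta|\le\xi_n$. So we can choose $\varepsilon>0$, independent of $j$ and $\zeta$, with
\[
\varepsilon\psi\le\gamma,\qquad\varepsilon\psi\le\varepsilon_0\xi_n,\qquad
\varepsilon|D\psi|\le\varepsilon_0\qquad\text{in }B_\rho(\zeta).
\]
A negative minimum of $h_j-\varepsilon\psi$ on $\overline B_\rho(\zeta)$ could only occur in the annulus $s<|\xi-\zeta|<\rho$. At such a point $h_j<\varepsilon_0\xi_n$ and $|Dh_j|\le\varepsilon_0$, so $D^2w^j\in\cS_\delta$. Then \eqref{lin} gives
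\[
0\le-Dp(D^2w^j):D^2(h_j-\varepsilon\psi)<0,
\]
which is absurd. This proves \eqref{hopf}.

Suppose now that $h_\infty$ is positive somewhere in $\R^n_+$. By \eqref{hopf}, $h_\infty(\zeta)>0$ implies $h_\infty>0$ in $B_{\zeta_n}(\zeta)$. Thus $\{h_\infty>0\}$ is open and closed in $\R^n_+$, and so it is all of $\R^n_+$. For large $j$ we therefore have $h_j\ge\gamma>0$ on $\{|\xi|\le5,\ \xi_n\ge1\}$, with $\gamma$ independent of $j$.

Apply \eqref{hopf} with $\zeta=(z^j_1,\dots,z^j_{n-1},2)$, $\rho=2$ and $s=1$. Since $|z^j|<1$, we obtain $h_j(z^j)\ge c\,z^j_n$. This contradicts the choice of $\xi^j$. Hence $h_\infty=0$ in $\R^n_+$, and, being odd in $\xi_n$, it vanishes identically.
\end{proof}

We are ready to prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x_nu_n<0$ at some point. Since $u_n=0$ on $\{x_n=0\}$ and $u_{nn}\ge-K$,
\[
b:=\inf_{x_n>0}\frac{u_n}{x_n}\in[-K,0).
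\]
Put $\beta=(b+\kappa)^{-1}$. By \eqref{LL}, $\xi_n$ and $x_n$ have the same sign, and
\begin{equation}\label{ratio}
\frac{w_n}{\xi_n}=\Big(\frac{u_n}{x_n}+\kappa\Big)^{-1}.
\end{equation}
So $h=\beta\xi_n-w_n$ is nonnegative in $\R^n_+$, and $\inf h/\xi_n=0$.

We check \eqref{touch}. At a point where $|Dh|\le\varepsilon_0$ we have $w_{nn}\ge\beta-\varepsilon_0$. For small $\varepsilon_0$ this forces $\lambda_n\le b/2$. Then \eqref{soft} gives $\lambda_k\ge|b|/(2(n-k))$, as required.

Lemma \ref{key} now provides a blow-down $w_\infty\in\cC$ with $\partial_nw_\infty=\beta\xi_n$. By Lemma \ref{liou} with $Y=\R e_n$, it is a quadratic polynomial, and its Hessian is nondegenerate. Lemma \ref{savin} gives
\[
\sup_{B_{R_j}}|D^2w-D^2w_\infty|\longrightarrow0 .
\]
Hence $D^2w$ is constant. By \eqref{LL}, so is $D^2u$.
\end{proof}

\section{The proof of Theorem \ref{main1}}

Let $u$ be as in Theorem \ref{main1}. We write $t=|y|$ and take $x_n$ to be the last coordinate of $y$. The function $\tau=u_t/t$ extends smoothly to $t=0$. For $t>0$ it is an eigenvalue of $D^2u$ of multiplicity at least $k-1$, with eigenvectors tangent to the spheres $\{x'=\mathrm{const},\ |y|=t\}$. The next lemma is where we use that the symmetry involves $k$ variables.

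\begin{lemma}\label{tau}
We have $\tau\le C_0$ on $\R^n$. Moreover, for each $b>0$ there is $\delta>0$ such that $\lambda_k\ge\delta$ at every point where $t>0$ and $b/2\le\tau\le b$.
\end{lemma}

\begin{proof}
Fix $x'$ and $T>0$, and let $t_0$ be a maximum point of $\tau(x',\cdot)$ on $[0,T]$. Then $t_0\,\tau_t\ge0$ at $t_0$, so $u_{tt}=\tau+t_0\tau_t\ge\tau$ there. Hence $D_y^2u\ge\tau I_k$ at this point. The min-max principle and Lemma \ref{bound} give $\tau\le\lambda_k\le C_0$. Since $x'$ and $T$ are arbitrary, the first assertion follows.

Now let $t>0$ and $b/2\le\tau\le b$, and suppose $\lambda_k<b/2$. At most $k-1$ eigenvalues exceed $\lambda_k$. Therefore $\lambda_1=\dots=\lambda_{k-1}=\tau\le b$. Every term of $\sigma_k(\lambda)$ contains a factor $\lambda_i$ with $i\ge k$. By \eqref{soft},
\[
1=\sigma_k(\lambda)\le C(n,k)\,b^{k-1}\lambda_k ,
\]
which proves the second assertion.
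\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $u$ is not quadratic. It is even in $x_n$, and $u_n/x_n=\tau$. So Theorem \ref{main} gives $\tau\ge0$. If $u$ depends on $y$, then Lemma \ref{tau} shows that
\[
b:=\sup\tau\in(0,C_0].
\]
Put $\beta=(b+\kappa)^{-1}$ and $h=w_n-\beta\xi_n$. By \eqref{ratio}, $h\ge0$ in $\R^n_+$ and $\inf h/\xi_n=0$. If $\varepsilon_0$ is small, then $h\le\varepsilon_0\xi_n$ implies $b/2\le\tau\le b$. Thus \eqref{touch} follows from Lemma \ref{tau}.

Lemma \ref{key} gives a blow-down $w_\infty\in\cC$ with $\partial_nw_\infty=\beta\xi_n$. This function is rotationally symmetric in the last $k$ variables. Hence $(D^2w_\infty)\eta=\beta\eta$ for all $\eta\in Y=\{0\}\times\R^k$. By Lemma \ref{liou}, $w_\infty$ is quadratic, with nondegenerate Hessian. As in the proof of Theorem \ref{main}, Lemma \ref{savin} shows that $u$ is quadratic. This contradiction proves that $u$ is independent of $y$.
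\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $u$ is not quadratic.

(i) By Theorem \ref{main1}, $u$ is independent of $k$ of the $q$ variables. By rotational symmetry it is independent of all $q$. So it is a $k$-convex solution of \eqref{eq} in $\R^{n-q}$, where $n-q\le k$. This forces $n-q=k$. Then $u$ is a convex solution of $\det D^2u=1$ in $\R^k$, and it is quadratic by the J\"orgens--Calabi--Pogorelov theorem, a contradiction.

(ii) We may assume $q\ge k$. As in (i), $u$ is independent of the last $q$ variables, and so $n-q\ge k$. The same argument now applies to the first $n-q$ variables. Thus $u$ is constant, which is absurd.

(iii) Let $\mathcal G$ be the group. Theorem \ref{main}, applied to each of its mirrors, gives
\begin{equation}\label{roots}
(\alpha\cdot x)\,(\alpha\cdot Du(x))\ge0\qquad\text{for every root $\alpha$ of }\mathcal G.
\end{equation}
It follows that $u(z)\le u(x)$ whenever $z$ lies in the convex hull of the orbit $\mathcal Gx$; see \cite{EP}. Indeed, by invariance we may take $x$ and $z$ in the closed fundamental chamber. Then $x-z$ is a nonnegative combination of simple roots, and \eqref{roots} applies along the segment from $z$ to $x$.

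By irreducibility, the orbit of each unit vector spans $\R^n$ and has barycenter $0$. By compactness there is $c>0$ such that the convex hull of $\mathcal Gx$ contains $\overline B_{c|x|}$ for every $x$. Put $c_1=\frac12\binom nk^{-1/k}$. Comparison with the solution $c_1|x|^2$ gives $\max_{\overline B_\rho}u\ge u(0)+c_1\rho^2$. Hence
\[
u(x)\ge u(0)+c_1c^2|x|^2 .
\]
So $u$ satisfies \eqref{growth}, and it is quadratic by \cite[Theorem 1.1]{HJ}. This contradiction completes the proof.
\end{proof}

\end{document}
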